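\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=25mm, vmargin=20mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{Tight cuts for piecewise powers of a minimal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\inv}{^{-1}}
\newcommand{\defbold}{\textbf}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Fgp}[1]{\tau[#1]}

\begin{document}

\begin{abstract}
We give a short proof of Reid's theorem that every element $h$ of the topological full group of a compact minimal system $(X,g)$ splits $X$ into clopen positive, negative and periodic parts. The proof consists of cutting a $g$-orbit in two so that $h$ crosses the cut as few times as possible. The same cut counts the positive and negative orbits. By a separate short argument, we extend Reid's partition into minimal and periodic parts from virtually polycyclic subgroups of the topological full group to all finitely generated subgroups, which answers one of his questions.
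\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a homeomorphism of a compact Hausdorff space $X$. Its \defbold{topological full group} $\Fgp{g}$ is the group of homeomorphisms of the form $x \mapsto g^{c(x)}x$ with $c: X \rightarrow \bZ$ locally constant. An action is \defbold{minimal} if all its orbits are dense, and $(X,g)$ is a \defbold{compact minimal system} if $X$ is infinite and $\grp{g}$ acts minimally. In that case each $g$-orbit is a copy of $\bZ$, ordered by $x <_g g^tx$ for $t > 0$. An element of $\Fgp{g}$ permutes each of these copies of $\bZ$, and one can ask in which direction its own orbits travel.

In ergodic theory this question goes back to R. Belinskaya \cite{Bel}; it was taken up by F. Le Ma\^{i}tre \cite{LM} and more recently by A. Derimay \cite{Der}. In topological dynamics, elements with the same orbits as $g$ were studied by M. Boyle and J. Tomiyama \cite{BT}. The answer for an arbitrary element of $\Fgp{g}$ is due to C. Reid \cite{Reid}, whose terminology we adopt.

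\begin{defn}
Let $(X,g)$ be a compact minimal system and let $h \in \Fgp{g}$. An orbit $\Omega$ of $\grp{h}$ is \defbold{positive} if, whenever $y,z \in \Omega$, we have $h^{-n}y <_g z <_g h^ny$ for all sufficiently large $n$. It is \defbold{negative} if the same holds with both inequalities reversed.
\end{defn}

Taking $z=y$ shows that an orbit has at most one of the three properties of being positive, negative or finite. Our main purpose is to give a simpler proof of the existence of the following \defbold{sign partition}, which is \cite[Theorem~1.2]{Reid}.

\begin{thm}[See \S\ref{sec:sign}]\label{thm:sign}
Let $(X,g)$ be a compact minimal system. For $h \in \Fgp{g}$, write $X_+$, $X_-$ and $X_\per$ for the unions of the positive, the negative and the finite $h$-orbits respectively. Then these three $\grp{h}$-invariant sets are clopen,
\[
X = X_+ \sqcup X_- \sqcup X_\per,
\]
and the restriction of $h$ to $X_\per$ has finite order.
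\end{thm}

The only earlier proof known to us is the one in \cite{Reid}, which goes through the minimal sets of $h$. These are supplied by Zorn's lemma. A Baire category argument shows that on an infinite minimal set all forward orbits drift in the same direction, and a covering argument shows that the infinite minimal sets are open and contain every infinite orbit. A second Baire category argument then excludes orbits whose two ends drift in the same direction.

We replace all of these steps by one extremal choice. Divide a $g$-orbit into an upper and a lower half, allowing finitely many points to be put on the wrong side, and do so in a way that minimizes the number of points that $h$ carries from one side to the other. No $h$-orbit can cross such a cut twice, since moving the excursion between two crossings to the other side would save both of them. So a single crossing determines the behaviour of both ends of an orbit, and a single crossing persists when the point is perturbed. The minimality of $g$ provides enough of these cuts to catch every infinite orbit. The argument uses neither minimal sets of $h$ nor Baire category, and it quotes no other result.

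Cuts of a $g$-orbit are familiar from the construction of the index map \cite[\S3.3]{Cor} and from the work of K. Juschenko and N. Monod on amenability \cite{JM}. The idea of choosing a cut with least boundary is also an old one, used for instance in J. Stallings' theory of ends \cite{Sta}. Closest to our use of it are F. Haglund's theorem on combinatorial axes in cube complexes \cite{Hag} and Y. Cornulier's treatment of that theorem by commensurated subsets \cite[\S6]{CorFW}: Lemma~\ref{lem:tight} is an elementary instance of the principle that a vertex of least displacement lies on an axis. What we add is the observation that in a topological full group, having the least number of crossings is an open condition, and that this is enough to yield Theorem~\ref{thm:sign}.

Reid's proof also describes the minimal sets of $h$, and he goes on to treat larger subgroups of $\Fgp{g}$. We recover this information separately, and in greater generality.

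\begin{defn}
Let $G$ be a group of homeomorphisms of a compact Hausdorff space $X$. A \defbold{minimal-periodic partition} for $G$ is a partition of $X$ into clopen $G$-invariant sets $X_1,\dots,X_m,X_\per$ (where $m=0$ and $X_\per = \emptyset$ are allowed) with the following properties. Each $X_i$ is infinite and $G$-minimal; and $X_\per$ is a finite disjoint union of clopen sets, on each of which the point stabilizers form one conjugacy class of subgroups of finite index in $G$. For a single homeomorphism $g$, the term refers to the group $\grp{g}$.
\end{defn}

\begin{thm}[See \S\ref{sec:minimal-periodic}]\label{thm:minimal_periodic}
Suppose that the homeomorphism $g$ of the compact Hausdorff space $X$ has a minimal-periodic partition, and let $G \le \Fgp{g}$ be finitely generated.
\begin{enumerate}[(i)]
\item $G$ has a minimal-periodic partition.
\item Suppose that $G$ is virtually polycyclic and that $Y \subseteq X$ is an infinite closed $G$-minimal set. Then for some normal subgroup $N$ of $G$, the set $Y$ is a finite disjoint union of clopen $N$-minimal sets, on each of which $N$ induces an infinite cyclic group.
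\end{enumerate}
\end{thm}

For virtually polycyclic $G$ this is \cite[Theorem~1.4]{Reid}. (That $Y$ is infinite is implicit there, and is necessary for the conclusion.) Part (i) answers \cite[Question~1.12]{Reid}, which asks for which finitely generated groups such a partition always exists: it exists for all of them.

Finally, recall that the \defbold{index map} of a compact minimal system is the homomorphism $I: \Fgp{g} \rightarrow \bZ$ given by
\begin{equation}\label{eq:index}
I(h) = |h\inv C \smallsetminus C| - |C \smallsetminus h\inv C|, \qquad C = \{g^nx \mid n \ge 0\},
\end{equation}
for any $x \in X$; see \cite[Proposition~3.3.1]{Cor}, and \cite{GPS} for a definition by an integral. The cuts used for Theorem~\ref{thm:sign} immediately give the next result, which is \cite[Theorem~1.7]{Reid}. The original proof first conjugates the positive part of $h$ to an element with nonnegative cocycle; that step is no longer needed.

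\begin{thm}[See \S\ref{sec:index}]\label{thm:index}
For a compact minimal system $(X,g)$ and $h \in \Fgp{g}$, the numbers $o^+(h)$ and $o^-(h)$ of positive and negative $h$-orbits in a $g$-orbit are finite and independent of the $g$-orbit, and $I(h) = o^+(h) - o^-(h)$.
\end{thm}

\subsection*{Structure of the article}
Notation is fixed in \S\ref{sec:prelim}, and Theorem~\ref{thm:sign} is proved in \S\ref{sec:sign}. Theorem~\ref{thm:minimal_periodic} is proved in \S\ref{sec:minimal-periodic}, which can be read independently of \S\ref{sec:sign}. We return to cuts in \S\ref{sec:index} to prove Theorem~\ref{thm:index}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put $\bN = \{0,1,2,\dots\}$ and write $\Fix(h)$ for the set of fixed points of $h$. Orbits are two-sided unless described as forward orbits.

\subsection{The cocycle}

Let $(X,g)$ be a compact minimal system. A finite orbit would be closed and dense in the infinite space $X$, so there is none. Each $h \in \Fgp{g}$ therefore determines a unique function $c_{g,h}: X \rightarrow \bZ$, its \defbold{cocycle}, with $hx = g^{c_{g,h}(x)}x$. The cocycle is locally constant, so by compactness its absolute value has a maximum $|h|_g$. Note that $\Fix(h)$ is the zero set of $c_{g,h}$, and hence is clopen.

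\subsection{Minimality}

Let $(X,g)$ be a compact minimal system and let $U \subseteq X$ be nonempty and open. The translates of $U$ cover $X$, so $X = \bigcup_{|i| \le k}g^iU$ for some $k$. Thus $U$ contains one of any $2k+1$ consecutive points of a $g$-orbit, and so for every $x \in X$,
\begin{equation}\label{eq:return}
\{t \in \bZ \mid g^tx \in U\} \text{ is unbounded above and below.}
\end{equation}
In particular, the forward orbits of both $g$ and $g\inv$ are dense.

\section{The sign partition}\label{sec:sign}

Fix a compact minimal system $(X,g)$ and an element $h \in \Fgp{g}$.

\begin{defn}
A \defbold{cut} is a set $g^Ax := \{g^ix \mid i \in A\}$, where $x \in X$ and where $A \subseteq \bZ$ has finite symmetric difference with $\bN$. A point $y$ is an \defbold{entrance} of the cut $C$ if $y \notin C$ and $hy \in C$, an \defbold{exit} if $y \in C$ and $hy \notin C$, and a \defbold{crossing} in either case. A cut is \defbold{tight} if no cut, in any $g$-orbit, has fewer crossings.
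\end{defn}

\begin{lem}\label{lem:local}
For fixed $A$, the numbers of entrances and exits of the cut $g^Ax$ are finite and are locally constant functions of $x$.
\end{lem}

\begin{proof}
Every crossing has the form $g^ix$. This point is an entrance exactly when $i \notin A$ and $i + c_{g,h}(g^ix) \in A$, and an exit exactly when $i \in A$ and $i + c_{g,h}(g^ix) \notin A$. For each $i$ these are clopen conditions on $x$. If $A$ agrees with $\bN$ outside $[-r,r]$, they can only hold for $|i| \le r + |h|_g$.
\end{proof}

\begin{lem}\label{lem:tight}
An $h$-orbit contains at most one crossing of a tight cut $C$. The orbit is positive if it contains an entrance, and negative if it contains an exit.
\end{lem}

\begin{proof}
Suppose that $y$ and $h^ny$ are distinct crossings, with $n \ge 1$ as small as possible. Then none of $hy,\dots,h^{n-1}y$ is a crossing, so $F = \{hy,\dots,h^ny\}$ lies on one side of the cut, while $y$ and $h^{n+1}y$ lie on the other. Move $F$ to the other side, that is, pass to the cut $C \mathbin{\triangle} F$. This removes the crossings $y$ and $h^ny$ and creates no new ones, contradicting tightness.

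Now let $y$ be an entrance. Its orbit contains no exit, so $h^ny \in C$ for $n > 0$ and $h^ny \notin C$ for $n \le 0$. In particular $y$ is not periodic, so the points $h^ny$ are distinct. Given $z \in \grp{g}y$, all but finitely many points of $C$ lie above $z$, and all but finitely many points of $\grp{g}y \smallsetminus C$ lie below $z$. Hence for each $m \in \bZ$ we have $h^{m-n}y <_g z <_g h^{m+n}y$ once $n$ is large, and the orbit is positive. For an exit, the two sides of the cut exchange roles and the inequalities are reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Choose a tight cut $g^Ax_0$, and write $C(u) = g^Au$ for $u \in X$. By Lemma~\ref{lem:local}, the nonempty set
\[
U = \{u \in X \mid C(u) \text{ is tight}\}
\]
is open.

Let $x$ be a point whose $h$-orbit is infinite, and hence unbounded above or below in $\grp{g}x$. By \eqref{eq:return} we can choose $t$ with $g^tx \in U$ as follows: in the first case we take $t$ so large that $x \notin C(g^tx)$, and in the second so negative that $x \in C(g^tx)$. Either way the $h$-orbit of $x$ has points on both sides of $C(g^tx)$, so it contains a crossing $h^nx$.

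For any $x' \in X$ and $m \in \bZ$, we have
\[
h^mx' \in C(g^tx') \iff c_{g,h^m}(x') - t \in A,
\]
which is a clopen condition on $x'$. Apply this with $m = n$ and $m = n+1$. For all $x'$ in a neighbourhood of $x$, we find that $g^tx' \in U$ and that $h^nx'$ is a crossing of the tight cut $C(g^tx')$, of the same kind as for $x'=x$. By Lemma~\ref{lem:tight}, this neighbourhood is contained in $X_+$ or in $X_-$.

Thus $X_+$ and $X_-$ are open and together contain all the infinite orbits. The remaining set $X_\per = \bigcup_{n \ge 1}\Fix(h^{n!})$ is an increasing union of open sets. We have partitioned $X$ into three open sets, so all three are clopen. In particular $X_\per$ is compact, so it equals $\Fix(h^{n!})$ for some $n$.
\end{proof}

\section{The minimal-periodic partition}\label{sec:minimal-periodic}

\subsection{Finitely generated subgroups}

The next lemma combines the covering argument of \cite[Lemma~3.3]{Reid} with the bound on jumps used in \cite[Lemma~3.4]{Reid}. The change is that we apply them to an arbitrary infinite orbit closure, for which no orientation is needed.

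\begin{lem}\label{lem:neighbourhood}
Let $(X,g)$ be a compact minimal system and let $G \le \Fgp{g}$ be finitely generated. If $Gx$ is infinite, then $\ol{Gx}$ is a neighbourhood of $x$.
\end{lem}

\begin{proof}
Let $s$ be the largest value of $|a|_g$ as $a$ runs over a finite symmetric generating set of $G$. After replacing $g$ by $g\inv$ if necessary, $Gx$ is unbounded above in $\grp{g}x$. A generator cannot jump over $s$ consecutive points, so for every $i \ge 0$, one of $g^ix,\dots,g^{i+s-1}x$ lies in $Gx$. The closed set $\bigcup_{j=0}^{s-1}g^{-j}\ol{Gx}$ therefore contains the forward $g$-orbit of $x$, and so equals $X$. Since a finite union of nowhere dense sets is nowhere dense, $\ol{Gx}$ has nonempty interior. This interior is $G$-invariant and meets $Gx$, so it contains $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal_periodic}(i)]
By the hypothesis on $g$, every power of $g$ has a clopen set of fixed points; hence so does every element of $\Fgp{g}$. Let $P$ be the union of the finite $G$-orbits. For $x \in P$ the stabilizer $G_x$ has finite index in $G$, so it is finitely generated. A point has stabilizer exactly $G_x$ if and only if it is fixed by the finitely many generators of $G_x$ and moved by representatives of the finitely many other cosets. This is a clopen condition. Thus $P$ is open and the stabilizer is locally constant on $P$.

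A point $x \notin P$ lies in one of the infinite clopen minimal parts of $g$. By Lemma~\ref{lem:neighbourhood} applied to that part, $\ol{Gx}$ is a neighbourhood of $x$. Now let $y \in \ol{Gx}$. As $P$ is open and misses $Gx$, we have $y \notin P$, so $\ol{Gy}$ is likewise a neighbourhood of $y$. It therefore meets $Gx$, and hence $\ol{Gy} = \ol{Gx}$. This shows that $\ol{Gx}$ is both open and $G$-minimal.

Distinct closed minimal sets are disjoint, so $P$ and the infinite orbit closures partition $X$ into open sets. By compactness there are finitely many parts, and all are clopen. On the compact set $P$ the stabilizer takes finitely many values, each on a clopen set, and grouping these values into conjugacy classes completes the partition.
\end{proof}

\subsection{Virtually polycyclic subgroups}

We use two textbook facts (see \cite[\S5.4]{Rob}). Subgroups and quotients of a virtually polycyclic group are virtually polycyclic, and hence finitely generated; and a virtually polycyclic group has a torsion-free polycyclic normal subgroup of finite index. If the group is infinite, the last nontrivial term of the derived series of this subgroup is a normal subgroup isomorphic to $\bZ^d$ for some $d \ge 1$. As in \cite[\S3.2]{Reid}, we obtain $N$ by taking powers in such an abelian normal subgroup.

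\begin{proof}[Proof of Theorem~\ref{thm:minimal_periodic}(ii)]
The set $Y$ lies in one of the infinite minimal parts of $g$, and part (i) applies to every subgroup of $G$. Let $\rho: G \rightarrow \Homeo(Y)$ be the restriction map. The group $\rho(G)$ is infinite, so it has a normal subgroup $B \cong \bZ^d$ with $d \ge 1$. Put $M = \rho\inv(B)$.

The points of $Y$ with finite $M$-orbit form a $G$-invariant set, which is closed by (i). If this set were all of $Y$, then by (i) a subgroup of finite index in $M$ would act trivially on $Y$, which is impossible as $B$ is infinite. So the set is empty, and $Y$ is a disjoint union of infinite clopen $M$-minimal sets $Z_1,\dots,Z_r$.

Let $B_j$ be the group induced by $M$ on $Z_j$. It is abelian, so the fixed set of each of its elements is closed and invariant; by minimality, $B_j$ acts freely. For a suitable constant $s$, words of length at most $n$ in a finite generating set of $M$ send a given $z \in Z_j$ into $\{g^iz \mid |i| \le sn\}$, so they represent at most $2sn+1$ elements of $B_j$. The infinite finitely generated abelian group $B_j$ therefore has rank one, say $B_j \cong \bZ \times F_j$ with $F_j$ finite.

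Set $e = |F_1| \cdots |F_r|$ and $N = \rho\inv(\{b^e \mid b \in B\})$. Then $N$ is normal in $G$, and on each $Z_j$ it induces an infinite cyclic group that acts freely. In particular all $N$-orbits in $Y$ are infinite, so by (i), $Y$ is a finite disjoint union of clopen $N$-minimal sets. Each of these lies in some $Z_j$, and by freeness the group that $N$ induces on it is again infinite cyclic.
\end{proof}

\section{Orbit numbers and the index map}\label{sec:index}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Choose a tight cut $g^Ax_0$, with $p$ entrances and $q$ exits. By Lemma~\ref{lem:local} and minimality, every $g$-orbit $\grp{g}x$ contains a cut $C$ with $p$ entrances and $q$ exits, and this cut is again tight. A positive or negative $h$-orbit in $\grp{g}x$ has neither a greatest nor a least element, so it meets both sides of $C$ and contains a crossing. By Lemma~\ref{lem:tight}, the map $y \mapsto \grp{h}y$ is therefore a bijection from the entrances of $C$ to the positive orbits in $\grp{g}x$, and from the exits of $C$ to the negative ones. Hence $o^+(h) = p$ and $o^-(h) = q$, whatever the choice of $x$.

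Writing $1_C$ for the indicator function of $C$, we have
\[
p - q = \sum_{y \in \grp{g}x} \big(1_C(hy) - 1_C(y)\big).
\]
Since $h$ permutes $\grp{g}x$, this sum is unchanged when a finitely supported function is added to $1_C$. We may thus replace $C$ by $g^{\bN}x$, and then the sum is $I(h)$ by \eqref{eq:index}.
\end{proof}

\end{document}
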